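\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\lo}{{\rm lo}}
\newcommand{\bk}{\mathbf k}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dispersion generalized Benjamin-Ono equation]{Global
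well-posedness for dispersion generalized Benjamin-Ono equations
below $H^{-3\al/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $0<\al<1$ the equation
\[\partial_tu+|\partial_x|^{1+\al}\partial_xu+uu_x=0\]
is globally well-posed in $H^s(\R)$ for
$-3\al/4-c\al(1-\al)<s\le0$, where $c>0$ is an absolute constant.
Earlier work gives local well-posedness for $s>-3\al/4$ and global
well-posedness in $L^2$. Below $-3\al/4$ the resonant
self-interaction of a high frequency wave is not perturbative. We
control it by a result of independent interest: the $L^2$ Lipschitz
constant of the defocusing cubic Schr\"odinger flow on $\R$ grows at
most polynomially in time and in the mass.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+|\partial_x|^{1+\al}\partial_xu+uu_x=0,\qquad
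u(0,x)=\phi(x),
\end{equation}
for real-valued $u$ on $\R\times\R$, with $0<\al<1$. The endpoints
$\al=0$ and $\al=1$ are the Benjamin-Ono and KdV equations. Smooth
solutions conserve the $L^2$ norm, and the equation is preserved by
\begin{equation}\label{scal}
u\mapsto u_\lambda(t,x)=\lambda^{-1-\al}
u(\lambda^{-2-\al}t,\lambda^{-1}x).
\end{equation}

By a theorem of Molinet, Saut and Tzvetkov \cite{MST}, \eqref{eq}
cannot be solved by iteration in any $H^s$. Kenig, Ponce and Vega
\cite{KPV1} obtained local well-posedness for $s\ge\frac34(2-\al)$,
and Guo \cite{Guo} lowered this to $s>1-\al$. Herr \cite{Herr} reached
$s>-3\al/4$ under a low frequency restriction on the data. Without
that restriction, Herr, Ionescu, Kenig and Koch \cite{HIKK} proved
global well-posedness in $L^2$. In particular each real
$\phi\in H^\infty$ has a unique solution
$S^\infty(\phi)\in C(\R;H^\infty)$. The best local result known to us
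is that of Ai and Liu \cite{AL}, which covers $s>-3\al/4$. We know of
no global result below $L^2$. At the endpoints, complete integrability
gives more: $s>-1/2$ for Benjamin-Ono \cite{KLV} and $s\ge-1$ for KdV
\cite{KV}. No such structure is available for $0<\al<1$.

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for
$0<\al<1$, $T>0$ and
\[-\tfrac{3\al}4-c\,\al(1-\al)<s\le0.\]

(a) For real $\phi\in H^\infty$,
$\ \sup_{|t|\le T}\|S^\infty(\phi)(t)\|_{H^s}\le
C(\al,s,T,\|\phi\|_{H^s})$.

(b) The map $S^\infty$ has a unique continuous extension
$H^s\to C([-T,T];H^s)$ on real-valued data.
\end{theorem}

The constant $c$ that we obtain is very small; what matters is that it
is positive. We do not reach the optimal range. The endpoint results
suggest that this is $s>-(1+\al)/2$, and that question remains open.

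The exponent $-3\al/4$ has the following origin. A wave packet at
frequency $N$ approximately solves a cubic Schr\"odinger equation with
dispersion $N^\al$ and coupling $N^{-\al}$. Christ, Colliander and Tao
\cite{CCT} used this mechanism to disprove uniform continuity for KdV
below $H^{-3/4}$. After normalizing the coefficients, a packet of unit
$H^s$ norm has $L^2$ norm $\Lambda=N^{-s-3\al/4}$. When $\Lambda\gg1$,
Gronwall's inequality bounds differences of solutions only with a loss
$\exp(C\Lambda^4)$, which no power gain in $N$ can absorb. However, the
limiting equation is integrable, and it is defocusing because
$2^{2+\al}>4+\al$. We use these two facts to make the loss polynomial.

\begin{theorem}\label{nls}
Let $q_1,q_2$ be the solutions of
\begin{equation}\label{NLS}
iq_t+q_{xx}=2|q|^2q,\qquad x\in\R,
\end{equation}
with data of $L^2$ norm at most $\Lambda$. Then, with an absolute
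constant $C$,
\[\|q_1(t)-q_2(t)\|_{L^2}\le C(1+|t|\Lambda^4)^C
\|q_1(0)-q_2(0)\|_{L^2}.\]
\end{theorem}

To prove this we expand the linearized flow in squared eigenfunctions,
following Kaup \cite{Kaup}. These can be exponentially large. The new
step is to deform the contour in a way adapted to the solution, using
Beurling's harmonic measure estimate.

The reduction of \eqref{eq} to \eqref{NLS} borrows several ideas. The
gauge transform is Tao's \cite{Tao}, applied on narrow frequency bands
as in \cite{HIKK} and combined with a normal form as in \cite{IT,AL}.
The extra weight at high modulation comes from \cite{Herr,HIKK}. We
pass to rough data by the method of Bona and Smith \cite{BS}, and to
large times by the corrected energies of Colliander, Keel, Staffilani,
Takaoka and Tao \cite{CKSTT}.

Section 2 introduces the function spaces, and Section 3 contains the
basic multilinear estimates. Theorem \ref{nls} is proved in Section 4.
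Section 5 carries out the reduction to \eqref{NLS}. Section 6 proves
Theorem \ref{main}, using an energy estimate established in Section 7.

\section{Notation and Definitions}

Put $a=1+\al$, $\sigma=3\al/4$, $D=-i\partial_x$ and
$\omega(\xi)=\xi|\xi|^a$. Then \eqref{eq} reads
$(\partial_t+i\omega(D))u=-\frac12(u^2)_x$. We set
\[\delta=\frac{\al(1-\al)}{100},\qquad
\rho=\frac{(1-\al)(2-\al)}4,\qquad \ep=c_1\delta,\qquad \ep'=c_2\ep,\]
where first $c_1$ and then $c_2$ are small absolute constants. We prove
Theorem \ref{main} for $-\sigma-\ep'<s\le0$. Implicit constants may
depend on $\al$, but a constant $C$ in an exponent is absolute.

If $\xi_1+\xi_2+\xi_3=0$ and $\xi_3$ has the smallest modulus, then
\begin{equation}\label{res}
\sum_i\omega(\xi_i)=\xi_3\Big(|\xi_3|^a-\int_0^1
\omega'(\xi_1+\tau\xi_3)\,d\tau\Big),\qquad
\Big|\sum_i\omega(\xi_i)\Big|\sim|\xi_1|^a|\xi_3|.
\end{equation}

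Fix an even $\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and
$\varphi=1$ on $[-1,1]$. Fix an even $\chi\in C_0^\infty(-1,1)$ with
$\sum_{k\in\Z}\chi(\cdot-k)=1$. Let $P_k=\chi(D-k)$ and
$P_\lo=\sum_{|k|\le10}P_k$. With $\jb k=1+|k|$ and $N\ge1$ dyadic, let
\[I_N=\{k\in\Z:N\le\jb k<2N\},\qquad
\|\phi\|_N^2=\sum_{k\in I_N}\|P_k\phi\|_{L^2}^2.\]
We call $I_N$ a \emph{shell}. Two integers $j,k$ are \emph{parallel} if
$||j|-|k||\le2$.

A symbol has \emph{size} at most $\lambda$ on a cube of bounded side if
it agrees there with the Fourier transform of a measure of mass at most
$\lambda$. In one or two variables the $C^{1+\al}$ norm controls the
size, by Bernstein's theorem. The corresponding multilinear operator is
an average of products of translates. All our norms are translation
invariant, so we replace such an operator by $\lambda$ times a product
without further comment.

Let $Q_{\le L}$ be the multiplier $\varphi((\tau+\omega(\xi))/L)$, that
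is,
\begin{equation}\label{Q}
Q_{\le L}f(t)=\int L\check\varphi(Lh)\,e^{ih\omega(D)}f(t+h)\,dh.
\end{equation}
Put $Q_{>L}=1-Q_{\le L}$ and $Q_L=Q_{\le L}-Q_{\le L/2}$.

The norm $\|f\|_{V^2}$ is the sum of the supremum and the $2$-variation
of the $L^2$-valued function $e^{it\omega(D)}f(t)$. For $F$ on
$[0,T]\times\R$, let $\|F\|_\cN$ be the supremum of $|\iint F\bar z|$
over $\|z\|_{V^2}\le1$. We use the following facts from
\cite[Section 2]{HHK}. First, $V^2\subset U^p$ for $p>2$. This means
that a function in the unit ball of $V^2$ with bounded time support is
a bounded $\ell^1$ combination of step waves
$\sum_j1_{[t_j,t_{j+1})}e^{-it\omega(D)}\phi_j$ with
$\sum_j\|\phi_j\|_2^p\le1$. Second,
\begin{gather}
\|e^{ih\omega(D)}f(\cdot+h)-f\|_{L^2_{t,x}}\les|h|^{1/2}\|f\|_{V^2},
\qquad\|Q_Lf\|_{V^2}\les L^{1/2}\|f\|_{L^2_{t,x}},\label{V}\\
\|f\|_{V^2[0,T]}\les\|f(0)\|_2+\|(\partial_t+i\omega(D))f\|_\cN,\qquad
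\|F\|_\cN\le\|F\|_{L^1_tL^2_x}.\notag
\end{gather}
In particular $\|Q_{>L}f\|_{L^2}\les L^{-1/2}\|f\|_{V^2}$. The same
notation is used for other dispersion relations.

A \emph{$k$-atom} is a function with $V^2$ norm at most $1$, spatial
spectrum in $[k-1,k+1]$, and support in a time interval of length $4$.
Define
\[\|f\|_{Y_k}=\sup\Big\{\iint|f|g:\ g\ge0,\ \iint|\psi|g\le1
\text{ for all $k$-atoms }\psi\Big\}.\]
This norm is invariant under space-time translations and monotone in
$|f|$, so it does not see gauge transforms. By duality, a bound for
$\|\psi g\|_{L^pL^q}$ valid for all atoms $\psi$ holds on the unit ball
of $Y_k$. For a sequence $(f_k)$ let
$\|f\|_{Y,N}^2=\sum_{k\in I_N}\|f_k\|_{Y_k}^2$.

We estimate a solution and its linearization together. Let
$\D=\C[\iota]/(\iota^2)$, with the submultiplicative norm
$|x+\iota y|=|x|+|y|$ and with conjugation acting on $x$ and $y$. A
function $u=u^0+\iota u^1$ solves \eqref{eq} exactly when $u^0$ solves
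\eqref{eq} and $u^1$ solves the equation linearized at $u^0$. In
Sections 3 and 5, $u$ is such a solution, with real components in
$C(\R;H^\infty)$. Note that
$e^{i(\theta^0+\iota\theta^1)}=e^{i\theta^0}(1+i\iota\theta^1)$.

An \emph{envelope} is a nondecreasing function $A(N)$ such that
$A(1)=1$ and $N^{-\sigma}A(N)$ is nonincreasing. For $0\le T\le1$, let
$u^T$ equal $u$ on $[0,T]$ and solve the free equation outside this
interval, continuously in $t$. Put $u_k=\varphi(t)P_ku^T$ and
$X=X(T)=X_1+X_2$, where
\begin{align*}
X_1&=\sup_N\frac{\|u\|_{Y,N}}{N^\ep A(N)},\\
X_2&=\sup_N\ \sup_{L\ge c_0N^a}
\frac{L^{1/2}(1+L/N^{a+1})^{\rho/a}}{N^{2\ep}A(N)}
\Big(\sum_{k\in I_N,\,|k|>10}\|Q_{>L}u_k\|_{L^2}^2\Big)^{1/2}.
\end{align*}
Here $c_0$ is small compared with the implicit constant in
\eqref{res}. Both seminorms are dominated by
$\|(\partial_t+i\omega(D))(\varphi u^T)\|_{L^2_tH^1_x}$, so $X(T)$ is
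continuous in $T$.

\begin{remark}\label{env}
In Sections 3 and 5 we write the estimates for $A(N)=N^\sigma$. Every
term with output in $I_N$ has an input in a shell $N'\ges N$, and
$A(N')\les N^{-\sigma}A(N)\,N'^\sigma$. The other inputs obey
$A(N'')\le N''^\sigma$. Hence for a general envelope each bound for an
output in $I_N$ holds with the extra factor $N^{-\sigma}A(N)$.
\end{remark}

\section{Symmetric Estimates}

\begin{lemma}\label{block}
Let $\|f\|_{Y_j}\le1$, $\|g\|_{Y_k}\le1$ and
$\jb j\les\jb k\sim N$.

(a) The norms of $g$ in $L^\infty_tL^2_x$, $L^2_{t,x}$ and
$L^\infty_{t,x}$ are $O(1)$, and
\[\|g\|_{L^4_tL^\infty_x\cap L^2_tL^\infty_x}\les N^{-\al/4},\quad
\|g\|_{L^4_xL^\infty_t}\les N^{1/4},\quad
\|g\|_{L^\infty_xL^2_t}\les N^{-a/2+\ep}.\]

(b) $\|fg\|_{L^2}\les N^{-\al/4}$. If $j,k$ are not parallel, then
$\|fg\|_{L^2}\les N^\ep(N^\al||j|-|k||)^{-1/2}$.

(c) $\|f\|_{Y_k}+\|g\|_{Y_j}\les(1+N^\al||j|-|k||)^{1/2}$.

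(d) If $F$ has spectrum in $[k-1,k+1]$ and $L\ge c_0N^a$, then
$\|Q_{\le L}F\|_{Y_k}\les\|F\|_{Y_k}$. If moreover $|k|\les1$ and $F$
is supported in $|t|\le2$, then
$\|F\|_{Y_k}\les\|F\|_{L^2_xL^\infty_t}$.
\end{lemma}

\begin{proof}
For (a)--(c) it suffices to consider atoms. For free waves, (a)
consists of Bernstein's inequality and the Strichartz, maximal function
and local smoothing estimates of \cite{KPV2}, the last with constant
$N^{-a/2}$. (For bounded $k$ all of these are trivial.) We interpolate
the local smoothing estimate with the $L^\infty$ bound to replace
$L^2_t$ by $L^p_t$, with $p>2$ close to $2$. All the estimates then
pass to atoms, because $V^2\subset U^p$.

The first bound in (b) follows from (a). Suppose next that $f,g$ have
spectra in intervals of bounded length on which
$|\omega'(\xi)-\omega'(\eta)|\ge\kappa\ge1$. For free waves, the change
of variables $(\xi+\eta,\omega(\xi)+\omega(\eta))$ gives the bound
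$\kappa^{-1/2}$ for $fg$ in $L^2_{t,x}$, hence $\kappa^{-1/p}$ in
$L^p_tL^2_x$. So on a bounded time interval
\begin{equation}\label{bil}
\|fg\|_{L^2}\les\kappa^{-1/2+\ep/2}\|f\|_{V^2}\|g\|_{V^2}.
\end{equation}
This gives (b).

For (c), we may assume $jk\ge0$ by conjugation. Multiplication by
$e^{i(k-j)x-it(\omega(k)-\omega(j))}$ moves a $j$-atom to frequency
$k$, and changes its dispersion relation by $O(\lambda)$ with
$\lambda=N^\al|j-k|$. This multiplies the $V^2$ norm by
$O((1+\lambda)^{1/2})$, since
$\sum\min(1,\lambda|t_{i+1}-t_i|)^2\les\lambda$.

The first part of (d) follows from \eqref{Q}, because $e^{ih\omega}$
has size $O((1+|h|N^a)^2)$ near $k$. For the second part, take a
Schwartz function $\psi\ge1_{[0,1]}$ with spectrum in $[-1,1]$. Then
$|F|\le\sum_nF_n\psi(x-n)$ with
$\|F_n\|_{\ell^2}\les\|F\|_{L^2_xL^\infty_t}$. Restricted to
$|t|\le2$, this majorant is a multiple of a $0$-atom.
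\end{proof}

\begin{lemma}\label{dyad}
Let $N_1\le N_2$. Summing over nonparallel $j\in I_{N_1}$ and
$k\in I_{N_2}$, we have
\[\Big\|\sum_{j+k=n}\|f_jg_k\|_{L^2}\Big\|_{\ell^2_n}\les
N_2^{-a/2+2\ep}N_1^{1/2}\|f\|_{Y,N_1}\|g\|_{Y,N_2}.\]
For the sum over parallel pairs the constant is $N_2^{-\al/4}$.
\end{lemma}

\begin{proof}
If $N_1\ll N_2$, use Lemma \ref{block}(b) and Young's inequality. If
$N_1\sim N_2$, note that
$||j|-|k||^{-1/2}\les\jb{j+k}^{-1/2}+\jb{j-k}^{-1/2}$. By
Cauchy--Schwarz in $j$, each of these two weights costs
$(\log2N_2)^{1/2}$. For parallel pairs, either $|n|\le2$ or there are
$O(1)$ terms for each $n$.
\end{proof}

A triple with $|k_1+k_2+k_3|\le2$ is \emph{admissible} if
$|k_1|,|k_2|>10$, $|k_3|\ge3$, and no two of its entries are parallel.

\begin{lemma}\label{tri}
For $k\in I_M$, let $z_k$ have spectrum in $[k-1,k+1]$. Suppose that
\begin{equation}\label{test}
\|z\|_{Y,M}\le1,\qquad
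\sum_k\|Q_{>L}z_k\|_{L^2}^2\le L^{-1}\quad\text{for }L\ge c_0M^a.
\end{equation}
Summing over admissible triples whose largest entry lies in $I_N$, we
have
\[\sum\Big|\iint u_{k_1}u_{k_2}\partial_xz_{k_3}\Big|\les
N^{C\ep}M^{\al/2}(M/N)^{(1-\al)/2}X^2.\]
\end{lemma}

\begin{proof}
Fix the three shells, let $N'$ be the smallest, and put
$L=c_0N^aN'$. By \eqref{res} the integral vanishes when $Q_{\le L}$ is
applied to all three factors. So one factor carries $Q_{>L}$, and we
estimate it in $L^2$. To the other two we apply Lemmas \ref{block}(d)
and \ref{dyad}. We omit the factor $N^{C\ep}X^2$.

If $N'$ is the shell of an input, then $M\sim N$ and we get
\[NL^{-1/2}(NN')^\sigma\big[N^{-a/2}N'^{1/2}
+(N'/N)^\rho N^{-\al/2}\big].\]
The second term is the one in which $Q_{>L}$ falls on the lowest
frequency. The first term is $N^{\sigma-\al}N'^\sigma\le N^{\al/2}$.
The second is $N^{\sigma+1/2-\al-\rho}N'^{\sigma+\rho-1/2}$. This is at
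most $N^{\al/2}$ for $N'=1$ and for $N'=N$, hence in between.

If $N'=M$, we get
\[ML^{-1/2}N^{2\sigma}\big[N^{-a/2}M^{1/2}+N^{-\al/2}\big]
\les M^{1/2}N^{(\al-1)/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{quart}
Let $\|f\|_{Y_i},\|g\|_{Y_j}\le1$, $\jb i\sim\jb j\sim N$ and
$|n|\les N$. Then
\[\sum_l\iint|fg\,u_lu_{n-l}|\les N^{\al+2\ep}X^2.\]
If the terms with $i,j,l,n-l$ mutually parallel are omitted, the bound
improves to $N^{3\al/4+3\ep}X^2$.
\end{lemma}

\begin{proof}
Pair the index of largest modulus with that of smallest modulus, pair
the other two, and use Lemma \ref{block}(b). For $|l|\les N$ this gives
$N^{-\al/2}$ in general, and $N^{-3\al/4+\ep}$ if the four indices are
not mutually parallel. The sum over $l$ costs $N^{2\sigma+2\ep}X^2$, by
Cauchy--Schwarz. The terms with $|l|\sim N'\gg N$ contribute
$N'^{2\sigma-a+4\ep}X^2$, which is summable.
\end{proof}

\section{Linearized Schr\"odinger estimates}

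Here we prove Theorem \ref{nls}. The linearization of \eqref{NLS} at
$q$ is
\begin{equation}\label{lin}
iw_t+w_{xx}=\mathcal L_qw:=4|q|^2w+2q^2\bar w.
\end{equation}

\begin{proposition}\label{disp}
Let $q$ be a Schwartz solution of \eqref{NLS} and put
$M=2+\|q\|_{L^2}^2$. If $w$ solves \eqref{lin} with
$w(0)=w_0\in C_0^\infty$, then
$\|w(1)\|_{L^\infty}\les M^8\|w_0\|_{L^1}$.
\end{proposition}

\begin{proof}
\emph{Step 1. Jost solutions.} Equation \eqref{NLS} is the
compatibility condition of $\psi_x=\mathsf U\psi$ and
$\psi_t=\mathsf V\psi$, where
\[\mathsf U=\begin{pmatrix}-iz&q\\ \bar q&iz\end{pmatrix},\qquad
\mathsf V=\begin{pmatrix}-2iz^2-i|q|^2&2zq+iq_x\\
2z\bar q-i\bar q_x&2iz^2+i|q|^2\end{pmatrix}.\]
Write $z=\lambda+iy$ and $\vartheta=zx+2z^2t$. For $y\ge0$ there are
Jost solutions of both equations with
$e^{i\vartheta}\psi^-\to(1,0)$ as $x\to-\infty$ and
$e^{-i\vartheta}\psi^+\to(0,1)$ as $x\to+\infty$; see \cite{FT}. They
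are analytic for $y>0$ and continuous for $y\ge0$. The normalized
solutions differ from these limits by $O(|z|^{-1})$ for large $z$,
uniformly in $x$, and their $x$-derivatives are bounded for real $z$.
The constants here depend on $q$; we use these facts only to justify
limits. Put
\begin{gather*}
m_-=\psi^-_2/\psi^-_1,\qquad m_+=\psi^+_1/\psi^+_2,\qquad
g=(1-m_+m_-)^{-1},\\
H_-=\log|e^{i\vartheta}\psi_1^-|,\qquad
H_+=\log|e^{-i\vartheta}\psi_2^+|.
\end{gather*}

We have $\partial_x(|\psi_1|^2-|\psi_2|^2)=2y|\psi|^2$. This is where
the defocusing sign enters. It shows that
$|e^{i\vartheta}|^2(|\psi_1^-|^2-|\psi_2^-|^2)$ increases from $1$, and
there is a symmetric statement for $\psi^+$. Hence
$e^{2H_\pm}(1-|m_\pm|^2)\ge1$, and so
\begin{equation}\label{mH}
|m_\pm|<1,\qquad|m_\pm|^2\le2H_\pm,\qquad|g|\le e^{H_++H_-}.
\end{equation}
The Riccati equation $\partial_xm_-=\bar q+2izm_--qm_-^2$ gives
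\[|m_-(x)|\le2\int_0^\infty e^{-2yr}|q(x-r)|\,dr.\]
Thus $|m_-|\le(M/y)^{1/2}$ and $\|m_-\|_{L^2_x}\le M^{1/2}/y$. It
follows that $H_-=\operatorname{Re}\int_{-\infty}^xqm_-\le M/y$. The
same bounds hold for $m_+$ and $H_+$. Being nonnegative and harmonic,
$H_\pm$ is therefore the Poisson integral of a measure of mass at most
$\pi M$. Also $\operatorname{Re}g>0$, and $|g|\le2$ for $y\ge4M$. By
the Schwarz--Pick lemma,
\begin{equation}\label{g}
|g|\les1+M/y.
\end{equation}

\emph{Step 2. A formula for $w$.} A prime will denote evaluation at
$(0,x')$ instead of $(t,x)$. Let $\Phi$ be the transfer matrix of the
Lax pair from $(0,x')$ to $(t,x)$. It is entire in $z$ and has
determinant $1$. Let $P=g\,(1,m_-)^T(1,-m_+)$ be the projection onto
$\psi^-$ along $\psi^+$, so that $\Phi P'=P\Phi$. With
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have
$\Phi(z)=J\overline{\Phi(\bar z)}J$, and we extend $P$ to $y<0$ by the
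same rule. For
$E=\left(\begin{smallmatrix}0&w_0(x')\\
\bar w_0(x')&0\end{smallmatrix}\right)$, split the entire function
$F=\Phi E\Phi^{-1}$ as $F=\cA+\cB+\cD$, where
\[\cA=\Phi P'E(1-P')\Phi^{-1},\quad \cB=\Phi(1-P')EP'\Phi^{-1},\quad
\cD=\operatorname{tr}(P'E)(2P-1).\]
We claim that
\begin{equation}\label{rep}
w(t,x)=-\frac1\pi\lim_{R\to\infty}\oint_{|z|=R}\int_\R
\cA_{12}\,dx'\,dz.
\end{equation}

As a function of $(t,x)$, the pair $(\cA_{12},-\cA_{21})$ is a multiple
of $(\psi_1^2,\psi_2^2)$ for a solution $\psi$ of the Lax pair. Direct
differentiation shows that it solves the system formed by \eqref{lin}
and its conjugate, with $(w,\bar w)$ regarded as independent. The
circle may be collapsed onto the two sides of $[-R,R]$. There the
$x'$-integral decays rapidly in $z$, by integration by parts. So the
limit is a bounded smooth solution of that system. Bounded solutions
are determined by their data: the potential terms of a difference lie
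in $L^2$, so the $L^2$ theory applies. It remains to check the data.

At $t=0$, replace $\cA$ by $\cA-F=-\cB-\cD$ when $x'<x$. This does not
change the contour integral. The off-diagonal entries of $\cD$ are
$O(|z|^{-2})$. Up to these and an error $O(|z|^{-1}e^{-2|y||x-x'|})$,
the $(1,2)$ entry is now $1_{x'>x}e^{2iz(x'-x)}w_0(x')$ for $y>0$, and
$-1_{x'<x}e^{2iz(x'-x)}w_0(x')$ for $y<0$. The errors contribute $o(1)$
as $R\to\infty$. Both main terms integrate in $x'$ to
$-w_0(x)/(2iz)+O(|z|^{-2})$. In the same way the $(2,1)$ entry gives
$\bar w_0(x)/(2iz)$. This proves \eqref{rep}.

\emph{Step 3. Reduction to a rectangle.} Now let $t=1$, fix $x,x'$, and
normalize $|w_0(x')|=1$. We shall show that
$G=\lim_R\oint\cA_{12}\,dz$ is $O(M^8)$. The convergence will be
locally uniform in $x'$, so this proves the proposition.

Let $\lambda_0=(x'-x)/4$, $H=H_++H_-+H_+'+H_-'$ and
$h=\log|\psi_1^-/(\psi_1^-)'|$. Extend $H$, $h$ and $|g|$ evenly in
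$y$. Then
\begin{equation}\label{h}
\big|h-4|y|(\lambda-\lambda_0)\big|\le H\le4M/|y|.
\end{equation}
The Wronskian $\psi_1^-\psi_2^+/g$ is independent of $(t,x)$. With the
Hilbert--Schmidt norm on matrices, it follows that
\begin{equation}\label{Phi}
\|\Phi P'\|\les|g'|e^h,\qquad\|\Phi(1-P')\|\les|g|e^{-h}.
\end{equation}
Since $(1-P')\Phi^{-1}$ is the adjugate of $\Phi P'$, on the lines
$|y|=1$ we get from \eqref{mH} and \eqref{g} that
\begin{equation}\label{AB}
\|\cA\|\les M^2e^{2h},\qquad\|\cB\|\les M^2e^{-2h},\qquad
|\cD_{12}|\les M^2\min(1,H).
\end{equation}
Furthermore, \eqref{mH}, \eqref{h} and \eqref{Phi} give
\begin{equation}\label{logPhi}
\log\|\Phi\|\le C+2H+4|y||\lambda-\lambda_0|.
\end{equation}
The left side is subharmonic and $\int H\,d\lambda\les M$. Averaging
over unit discs, we find
\begin{equation}\label{crude}
\log\|\Phi\|\les M\qquad\text{for }|y|\le2,\
|\lambda-\lambda_0|\les M.
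\end{equation}

By the weak type bound for the Poisson maximal function, we can choose
$\lambda_\pm$ with $\pm(\lambda_\pm-\lambda_0)\in[C_0M,2C_0M]$ and
$\sup_yH(\lambda_\pm+iy)\le1$. Here $C_0\ge2$ is absolute. Let
$\mathcal R=[\lambda_-,\lambda_+]\times[-1,1]$. Let $\Gamma$ consist of
the line $y=-1$ oriented to the right and the line $y=1$ oriented to
the left.

Deform the circle into the boundary of $[-R,R]\times[-1,1]$. By the
large $z$ asymptotics, the integral of $\cA$ over the left side tends
to zero, and so does that of $\cA-F$ over the right side. Applying
Cauchy's theorem to $F$, we obtain
\[G=\int_\Gamma(\cA-1_{\lambda>\lambda_+}F)_{12}\,dz
+\int_{\lambda_+-i}^{\lambda_++i}F_{12}\,dz.\]
By \eqref{h} and \eqref{AB}, the part of $\Gamma$ outside $\mathcal R$
contributes $O(M^3)$.

\emph{Step 4. Separation of the large values.} Let $\kappa=c_3M^{-2}$,
with $c_3$ small. By \eqref{g} and \eqref{Phi} there is a large
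$K\sim(M/\kappa)^2\sim M^6$ such that
\begin{equation}\label{zero}
\|\Phi\|^2\le K/e\qquad\text{whenever }h=0\text{ and }
\kappa\le|y|\le1.
\end{equation}
Let $\mathcal O=\{z\in\mathcal R:\|\Phi\|^2>K\}$. By \eqref{logPhi}, a
point of $\mathcal O$ on the side $\lambda=\lambda_\pm$ has
$4|y||\lambda_\pm-\lambda_0|\ge2$. So $|y|\ge\kappa$ there, and by
\eqref{h} we have $\pm h\ge1$ from that point to the nearest corner. In
particular $h\neq0$ on $\mathcal O\cap\partial\mathcal R$.

We claim that no component of $\mathcal O$ contains two points of
$\partial\mathcal R$ at which $h$ has opposite signs. Otherwise join
two such points by a path in $\mathcal O$, and reflect the path into
$y\ge0$. Extend it along the vertical sides, if necessary, so that it
ends on the top side. Then raise it by replacing $y$ with
$\max(y,\kappa)$. In the rectangle
$[\lambda_-,\lambda_+]\times[\kappa,1]$, the zero set of $h$ separates
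the two endpoints. If a closed subset of a closed disc separates two
points, then so does one of its components \cite[Chapter V]{New}. Let
$Z$ be such a component. It meets the top side, and it meets the raised
path at some point $\zeta$. By \eqref{zero}, $\zeta$ has height
$\kappa$ and lies within $\kappa$ of a point $z\in\mathcal O$.

We now use Beurling's estimate \cite[Section 4.5]{Ran}. It says that if
$v\le n$ is subharmonic in the disc $|z-\zeta|<1/2$, and $v\le0$ on a
continuum joining $\zeta$ to the boundary, then
$v(z)\le Cn|z-\zeta|^{1/2}$. Apply this to $v=\log(e\|\Phi\|^2/K)$ and
$Z$, using \eqref{crude}. We get $1<v(z)\le CM\kappa^{1/2}$, which is
false if $c_3$ is small. The claim follows.

Take a smooth $\eta:\R\to[0,1]$ that vanishes on $[0,3/2]$ and equals
$1$ on $[2,\infty)$. Define $\Xi=\eta(\|\Phi\|^2/K)$ on those
components of $\mathcal O$ that contain a point of $\partial\mathcal R$
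with $h>0$. Put $\Xi=0$ elsewhere in $\mathcal R$. This function is
smooth. Since $\|F\|\les\|\Phi\|^2$, the claim and \eqref{AB} show that
\begin{itemize}
\item $(\cA-\Xi F)_{12}=O(K)$ on the top and bottom sides;
\item $(1-\Xi)F=O(K)$ on the right side;
\item $\Xi=0$ on the left side.
\end{itemize}
By Stokes' theorem,
\[|G|\les KM+\Big|\oint_{\partial\mathcal R}\Xi F_{12}\,dz\Big|
\les KM+K^{1/2}\iint_{\mathcal R\cap\{\|\Phi\|^2\le2K\}}
\|\partial_z\Phi\|.\]
Finally,
\[\Delta\log(K+\|\Phi\|^2)\ge
\frac{4K\|\partial_z\Phi\|^2}{(K+\|\Phi\|^2)^2}.\]
Test this against a cutoff equal to $1$ on $\mathcal R$ and use
\eqref{crude}. The integral of $\|\partial_z\Phi\|^2$ over the region
above is then $O(KM^2)$. As $\mathcal R$ has area $O(M)$, we conclude
that $|G|\les KM^{3/2}\les M^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nls}]
By scaling and time reversal we may take $0\le t\le1$ and
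$\Lambda\ge1$. Let $q$ be a Schwartz solution with
$\|q\|_{L^2}\le\Lambda$. The local theory on $O(\Lambda^4)$
subintervals gives $\|q\|_{L^4_tL^\infty_x}\les\Lambda\|q(0)\|_2$. Let
$S(t,t')$ be the real-linear propagator of \eqref{lin}. Rescaling
Proposition \ref{disp} gives
\[\|S(t,t')\|_{L^1\to L^\infty}\les\Lambda^{16}|t-t'|^{-1/2}.\]
With $w_f=e^{it\partial_x^2}w(0)$ we have
$w=w_f-i\int_0^tS(t,t')\,\mathcal L_qw_f\,dt'$ and
$\|\mathcal L_qw_f\|_{L^4_tL^1_x}\les\Lambda^2\|w(0)\|_2$. Hence
$\|w\|_{L^4_tL^\infty_x}\les\Lambda^{18}\|w(0)\|_2$. It follows that
$\|\mathcal L_qw\|_{L^1_tL^2_x}\les\Lambda^{21}\|w(0)\|_2$, and so
\begin{equation}\label{L2}
\|S(t,t')\|_{L^2\to L^2}\les\Lambda^{21}.
\end{equation}
By approximation \eqref{L2} holds for all $L^2$ solutions $q$.
Integrating it along the segment from $q_1(0)$ to $q_2(0)$ proves the
theorem.
\end{proof}

We need a version for approximate solutions. Write $\cT(q)=q^2\bar q$.
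In the next statement $V^2$ and $\cN$ refer to the Schr\"odinger group.

\begin{corollary}\label{stab}
There is an absolute constant $C_1$ with the following property. Let
$\Lambda\ge1$ and $T\le1$. Let $q=q^0+\iota q^1\in C([0,T];H^\infty)$
solve $iq_t+q_{xx}=2\cT(q)+F$, with $\|q(0)\|_2\le\Lambda$ and
$\|F\|_\cN\le C_1^{-1}\Lambda^{-C_1}$. Then
\[\|q\|_{V^2}\les\Lambda^{C_1}(\|q(0)\|_2+\|F\|_\cN),\qquad
\|q^0\|_{L^\infty L^2}\les\|q^0(0)\|_2+\Lambda^{C_1}\|F\|_\cN.\]
\end{corollary}

\begin{proof}
Let $p$ solve \eqref{NLS} with $p(0)=q^0(0)$. If
$ir_t+r_{xx}=\mathcal L_pr+G$, then
\begin{equation}\label{inh}
\|r\|_{V^2}\les\Lambda^C(\|r(0)\|_2+\|G\|_\cN).
\end{equation}
Indeed, subtract from $r$ the free Duhamel integral of $G$. The
difference solves the linearized equation with a forcing term in
$L^1L^2$, so \eqref{L2} bounds $r$ in $L^\infty L^2$. Then use
$\|\mathcal L_pr\|_{L^1L^2}\les\Lambda^4\|r\|_{L^\infty L^2}$.

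For $r=q^0-p$ the forcing is $F^0+O(|p||r|^2+|r|^3)$. A continuity
argument in $L^\infty L^2\cap L^4L^\infty$ gives
$\|r\|_{V^2}\les\Lambda^C\|F\|_\cN$. Since $p$ conserves mass and
$\|p\|_{V^2}\les\Lambda^4\|p(0)\|_2$, the bounds for $q^0$ follow.
Finally apply \eqref{inh} to $q^1$. The forcing is
$F^1+(\mathcal L_{q^0}-\mathcal L_p)q^1$, and its second term can be
absorbed.
\end{proof}

\section{Nonlinear estimates}

Throughout this section we assume that $X\le1$ and
\begin{equation}\label{data}
\|u(0)\|_N\le\mu N^{\ep'}A(N)\ \text{ for all }N,\qquad
P_\lo u^1(0)=0,\qquad\mu\le1.
\end{equation}
Recall Remark \ref{env}.

\begin{proposition}[high modulations]\label{mod}
$X_2\les X_1+X^2$.
\end{proposition}

\begin{proof}
We have
\[(\partial_t+i\omega(D))u_k=\varphi'P_ku^T
-\tfrac121_{[0,T]}P_k(u^2)_x.\]
The first term is acceptable because $\rho/a<1/2$. Fix the output shell
$M$ and $L\ge c_0M^a$, and put $N_*=\max(M,(L/M)^{1/a})$. It suffices
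to show that
\begin{equation}\label{goal}
L^{-1/2}\big\|Q_L1_{[0,T]}P_k(u^2)_x\big\|_{\ell^2_kL^2}\les
M^{\sigma+2\ep}(M/N_*)^\rho X^2,
\end{equation}
where $k\in I_M$ and $|k|>10$. Expand $u^2=\sum u_{k_1}u_{k_2}$, with
the larger index in $I_N$. Note that
$(1-\al)/2-\rho=\al(1-\al)/4$.

Suppose first that $L\ge M^{a+1}$ and $N\les N_*$. We discard $Q_L$ and
use Lemma \ref{dyad}. The nonparallel pairs give
\begin{equation}\label{np}
N_*^{C\ep}M^{\al/2}(M/N_*)^{(1-\al)/2}X^2,
\end{equation}
which is acceptable. Parallel pairs occur only for $N\sim M$. They give
\[L^{-1/2}M^{1+2\sigma+2\ep-\al/4}X^2
=M^{\sigma+2\ep}(M/N_*)^{a/2}X^2.\]

In the remaining cases $N\ges N_*$, and we argue by duality. By
\eqref{V} the resulting test functions $L^{-1/2}1_{[0,T]}Q_Lf_k$
satisfy \eqref{test} up to a constant. By Lemma \ref{tri} the
admissible triples again give \eqref{np}. For the other triples we have
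$N\sim M$, hence $N_*\sim M$, and there are $O(1)$ of them for each
$k$. We may assume that $M$ is large. If the inputs are not parallel,
their moduli differ by $\ges M$. Lemma \ref{block}(b) then bounds their
contribution directly by
\[L^{-1/2}M^{1-a/2+2\sigma+3\ep}X^2\les M^{\al/2+3\ep}X^2.\]
If they are parallel, then $|k_1-k_2|\le2$. As in Lemma \ref{tri}, one
of the three factors has modulation $\ges M^{a+1}$. According as this
is the test function or an input, we get
\[M^{1-(a+1)/2+2\sigma}\big(M^{2\ep-\al/4}+M^{4\ep-a/2}\big)X^2
\les M^{\sigma+2\ep}X^2.\qedhere\]
\end{proof}

We next remove the interactions that involve parallel waves. Call
$(k_1,k_2)$ \emph{generic} if the six numbers
\[k_1,\quad k_2,\quad k_1+k_2,\quad k_1-k_2,\quad2k_1+k_2,\quad
k_1+2k_2\]
all exceed $10$ in modulus. Every triple $(k_1,k_2,k_3)$ with
$|k_1+k_2+k_3|\le2$ is then admissible. If $\max|k_i|>30$, at most one
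of the six numbers has modulus $\le10$. Let $\mathcal S$ be the set of
pairs with $\max|k_i|>30$ for which one of the last four does. Let
$B(f,g)$ be the bilinear operator with symbol
\[\sum_{\mathcal S}\chi(\xi_1-k_1)\chi(\xi_2-k_2)\,b(\xi_1,\xi_2),
\qquad
b=\frac{\xi_1+\xi_2}
{2(\omega(\xi_1+\xi_2)-\omega(\xi_1)-\omega(\xi_2))}.\]
By \eqref{res}, $b$ has size $O(\jb{k_1}^{-a})$ on each of these cubes.
Write $B=B(u,u)$, $U=u+B$ and $u_\lo=P_\lo u$. On $[0,T]$,
\begin{equation}\label{U}
(\partial_t+i\omega(D))U=-\partial_x(u_\lo u)+\mathcal G+\mathcal C
+\mathcal F.
\end{equation}
Here $\mathcal G=-\frac12\partial_x\sum_{\rm generic}u_{k_1}u_{k_2}$
and $\mathcal C=-B(u,(u^2)_x)$, while $\mathcal F$ is a finite sum of
quadratic terms with bounded frequencies.

We claim that
\begin{equation}\label{B}
\|B\|_{Y,N}\les N^{2\sigma-a/2+2\ep}X^2
\les N^{\sigma-1/4+2\ep}X^2.
\end{equation}
If $|k_1+k_2|>10$, both inputs are comparable to the output, and there
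are $O(1)$ pairs for each output. Put one input in $L^\infty$ and use
Lemma \ref{block}(c), at the cost $N^{a/2}$. If $|k_1+k_2|\le10$, the
output is bounded. Use Lemma \ref{block}(d) and put both inputs in
$L^4_xL^\infty_t$. Inputs in $I_{N'}$ then contribute
$N'^{-a+1/2+2\sigma+2\ep}X^2=N'^{(\al-1)/2+2\ep}X^2$, which is
summable.

Fix $R=\lceil200+30/\al\rceil$ and a constant $K_0\gg R$.

\begin{proposition}[low frequencies]\label{low}
If $|k|\le K_0$, then $\|P_kU\|_{V^2[0,T]}\les\mu+X^2$.
\end{proposition}

\begin{proof}
Test \eqref{U} against $z=P_k\tilde z$ with $\|\tilde z\|_{V^2}\le1$.
The terms $\partial_x(u_\lo u)$ and $\mathcal F$ involve only bounded
frequencies, and Lemma \ref{tri} handles $\mathcal G$. The part of
$\mathcal C$ with $k_1\in I_N$ is bounded by
$N^{-\al}\sum\iint|z\,u_{k_1}u_lu_{l'}|$, where
$k_1+l+l'=O(1)$. For $|l|\les N$, pair $z$ with $u_{k_1}$ and apply
Lemma \ref{dyad} to $u_lu_{l'}$. This gives
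\[N^{-\al}N^{\sigma-a/2}N^{2\sigma-\al/4}N^{C\ep}X^3
=N^{(\al-1)/2+C\ep}X^3.\]
For $|l|\sim N'\gg N$, pair $z$ with $u_l$ and $u_{k_1}$ with $u_{l'}$.
This gives
\[N^{-\al+\sigma+1/2}N'^{2\sigma-a+C\ep}X^3
\le N'^{\al/4-1/2+C\ep}X^3.\]
Both bounds are summable.
\end{proof}

Now let $k>K_0$ and $k\in I_N$. Negative $k$ will be covered by
conjugation. On $[0,T]$ define
\[\Theta=\int_0^xu_\lo(0,x')\,dx'
-\int_0^t\big(|D|^au_\lo+\tfrac12P_\lo(u^2)\big)dt',\qquad
\theta=\frac{k}{\omega'(k)}\Theta.\]
Extend $\theta$ to be constant in time outside $[0,T]$. On $[0,T]$ we
have $\Theta_x=u_\lo$. The $\iota$-component of the first integral
vanishes by \eqref{data}. The second integral is $O(X)$, by the
$L^\infty_xL^2_t$ bound in Lemma \ref{block}(a), since
$2\sigma+4\ep<a$. Hence $|e^{\pm i\theta}|\les1$. For any multiplier
$m(D)$,
\begin{equation}\label{com}
|[m(D),e^{\pm i\theta}]f(x)|\les N^{-\al}\int\!\!\int_0^1
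|h\check m(h)|\,|u_\lo(x-\tau h)|\,|f(x-h)|\,d\tau\,dh.
\end{equation}
Let $\Pi^\flat$, $\Pi$ and $\Pi'$ be the sums of the $P_j$ over
$|j-k|\le50$, $|j-k|\le100$ and $|j-k|\le R$. Put
\[W_k=\Pi(e^{i\theta}\Pi'U),\qquad
\gamma_k=k^{-\al}\Big(\frac1{2+\al}-\frac1{2^{2+\al}-2}\Big).\]
Since $2^{2+\al}>4+\al$, we have $\gamma_k>0$ and
$\gamma_k\sim N^{-\al}$. A family $(F_k)$ is \emph{negligible} if
$\sum_{k\in I_N}\|F_k\|_\cN^2\les(N^{\sigma-\delta}X^2)^2$.

\begin{proposition}[high frequencies]\label{high}
The family
\[\Pi^\flat\big[(\partial_t+i\omega(D))W_k+i\gamma_k\cT(W_k)\big]\]
is negligible. Moreover
$\|W_k\|_{\ell^2(I_N)V^2}\les N^{\sigma+3\ep}(\mu+X^2)$.
\end{proposition}

\begin{proof}
Let $r(\xi)$ be $\omega(\xi)-\omega(k)-\omega'(k)(\xi-k)$ times a
cutoff equal to $1$ for $|\xi-k|\le R+1$. This symbol and its
derivatives are $O(N^\al)$. Since $\omega'(k)\theta_x=ku_\lo$,
\eqref{U} gives
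\begin{align*}
(\partial_t+i\omega(D))W_k={}&i\Pi[r(D),e^{i\theta}]\Pi'U
+\Pi e^{i\theta}\big(iku_\lo\Pi'U-\Pi'\partial_x(u_\lo u)\big)\\
&+\Pi e^{i\theta}\Pi'\mathcal G
+\Pi e^{i\theta}\big(\Pi'\mathcal C+i\theta_t\Pi'U\big)
=:\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}.
\end{align*}

\emph{Terms I and II.} By \eqref{com}, Lemma \ref{block}(b) and
\eqref{B}, term I is $O(N^{\sigma-a/2+2\ep}X^2)$ in $\ell^2_kL^2$. The
bracket in II equals
\[(ik-\partial_x)\Pi'(u_\lo u)+iku_\lo\Pi'B+ik[u_\lo,\Pi']u.\]
The first summand obeys the same bound as I. By \eqref{B}, the second
is $O(N^{1-a+2\sigma+3\ep}X^3)=O(N^{\al/2+3\ep}X^3)$. The third has
spectrum in $|\xi-k|\ge R-11$, whereas $\theta$ has spectrum in
$[-11,11]$. In the convolution defining $\Pi e^{i\theta}$, expand
$e^{i(\theta(x')-\theta(x))}$ to order $n=\lceil2/\al\rceil$. The
Taylor polynomial contributes nothing, by the choice of $R$. The
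remainder is $O((N^{-\al}|x-x'|)^n)$ and gains $N^{-2}$. So I and II
are negligible.

\emph{Term III.} Let $z$ be supported in $[0,T]$ with
$\|z\|_{V^2}\le1$. Put $E=e^{-i\theta}$, $f=\Pi z$ and $z_j=P_j(Ef)$
for $|j-k|\le R$. We show that
\begin{equation}\label{gt}
\|z_j\|_{Y_j}\les1,\qquad
\|Q_{>L}z_j\|_{L^2}\les N^\ep L^{-1/2}\quad\text{for }L\ges N^a.
\end{equation}
Each $j$ arises from $O(1)$ values of $k$. So, by duality, \eqref{gt}
and Lemma \ref{tri} bound III by $N^{\al/2+C\ep}X^2$, which is
negligible.

For the first bound write $z_j=EP_jf+[P_j,E]f$. The commutator gains
$N^{-\al}$, and Lemma \ref{block}(c) costs only $N^{\al/2}$. For the
second, write $S_h=e^{ih\omega(D)}$ and
\begin{align*}
S_hz_j(t+h)-z_j(t)={}&S_hP_j\big[(E(t+h)-E(t))f(t+h)\big]\\
&+S_hP_j\big[E(t)(f(t+h)-S_{-h}f(t))\big]\\
&+i\int_0^hS_{h'}P_j[\omega(D),E(t)]S_{-h'}f(t)\,dh'.
\end{align*}
We estimate the three terms in $L^2_{t,x}$. The square of the first is
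at most
\[C|h|\sup_{h'}\iint|\theta_t(t+h')||f(t)|^2\les N^{2\ep}|h|,\]
by the formula for $\Theta_t$ and Lemma \ref{quart}. The second is
$O(|h|^{1/2})$ by \eqref{V}. In the third we may cut
$\omega-\omega(k)$ off to a bounded neighbourhood of $k$. By
\eqref{com} and Lemma \ref{block}(b) it is then
$O(|h|N^{1-a/2+\ep})$. Now \eqref{Q} gives \eqref{gt}.

\emph{Term IV.} We have
\[\theta_t=-\frac{k^{-\al}}{2+\al}
\Big(|D|^au_\lo+\frac12P_\lo(u^2)\Big).\]
The part containing $|D|^au_\lo$ gains $N^{-\al}$ in $L^1L^2$. The part
containing $P_\lo(u^2)\Pi'B$ is negligible by Lemma \ref{quart},
\eqref{B} and \eqref{gt}.

What remains is cubic in $u$, with symbols of size $O(N^{-\al})$. For
each $k$ it is a sum of $O(1)$ expressions $u_j\sum_lu_lu_{n-l}$, with
$\jb j\sim N$ and $|n|\les N$. Each $j$ arises from $O(1)$ values of
$k$. By Lemma \ref{quart}, the terms whose three inputs are not
mutually parallel are $O(N^{\sigma-\al/4+C\ep}X^3)$, hence negligible.

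The other terms have the form $u_{j_1}\bar u_{j_2}u_{j_3}$, with
mutually parallel $j_i=k+O(1)$. On them the cutoffs defining $P_\lo$
and $\mathcal S$ sum to $1$. Their coefficient in $i\theta_t\Pi'u$ is
$-ik^{-\al}/(2+\al)$. In $\mathcal C$ they come from
$(\xi_1,\xi_2)=(-k,2k)+O(1)$, where
\[-i\xi_2\,b(\xi_1,\xi_2)=\frac{ik^{-\al}}{2^{2+\al}-2}+O(N^{-a}),\]
and the error has size $O(N^{-a})$. By Lemma \ref{block}(a), these
terms are $O(N^{3\sigma-3\al/2+3\ep}X^3)=O(N^{\sigma+3\ep}X^3)$ in
$\ell^2_kL^1L^2$. Therefore any modification of them that gains
$N^{-\al/8}$ is negligible. This applies to freezing the symbol and, by
\eqref{com}, to commuting $e^{i\theta}$ with $\Pi$ or $\Pi^\flat$. Let
$\mathcal M$ be the sum of $u_{j_1}\bar u_{j_2}u_{j_3}$ over mutually
parallel positive $j_i$. We have shown that
\[(\partial_t+i\omega(D))W_k=-i\gamma_ke^{i\theta}\Pi\mathcal M
+\text{negligible terms}.\]
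This gives the $V^2$ bound.

Finally, $\gamma_k\Pi^\flat(\mathcal M-\cT(\Pi u))$ consists of
products with a nonparallel pair, so it is negligible. Also
$e^{i\theta}\cT(\Pi u)=\cT(e^{i\theta}\Pi u)$. The difference
\[W_k-e^{i\theta}\Pi u=[\Pi,e^{i\theta}]\Pi'U+e^{i\theta}\Pi B\]
obeys the bounds for $\Pi u$ in $L^\infty L^2$ and $L^4L^\infty$ with a
gain $N^{-\al/8}$, by \eqref{com} and \eqref{B}. So we may replace
$\cT(e^{i\theta}\Pi u)$ by $\cT(W_k)$.
\end{proof}

The last step produces a closed equation. Let $\omega_k$ be the
quadratic Taylor polynomial of $\omega$ at $k$. For $|\xi-k|\les1$ we
have $\omega-\omega_k=O(N^{\al-1})$. So the two dispersion relations
define equivalent $V^2$ and $\cN$ norms at these frequencies.

\begin{proposition}\label{closed}
There are intervals $J_k$, with
$[k-2,k+2]\subset J_k\subset[k-3,k+3]$, such that $q_k=1_{J_k}(D)W_k$
satisfies
\[(\partial_t+i\omega_k(D))q_k+i\gamma_k\cT(q_k)=F_k,\qquad
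\|F_k\|_{\ell^2(I_N)\cN}\les N^{\sigma-\delta}(\mu+X^2).\]
\end{proposition}

\begin{proof}
Let $\ell=1/\lceil N^{\al/16}\rceil$ and
$W^n=1_{[n\ell,(n+1)\ell)}(D)W_k$. We have
\[\sum_n\|W^n\|_{L^4L^\infty}^4\les N^{-\al}\|W_k\|_{V^2}^4,\]
since this holds for step waves and $V^2\subset U^4$. By the pigeonhole
principle we can choose the endpoints of $J_k$ in $\ell\Z$ so that
\[\|W^n\|_{L^4L^\infty}\les\ell^{1/4}N^{-\al/4}\|W_k\|_{V^2}\]
whenever $n\ell$ is within $10\ell$ of an endpoint.

Expand $1_{J_k}(D)\cT(W_k)-\cT(q_k)$ into products
$W^{n_1}\overline{W^{n_2}}W^{n_3}$. If all $|n_i-n_j|\le1$, the term
vanishes unless it lies near an endpoint. There are $O(1)$ such terms,
and they gain $\ell^{1/2}$. There are $O(\ell^{-3})$ other terms, and
to each of them \eqref{bil} applies with $\kappa\sim N^\al\ell$. Thus
\begin{align*}
\gamma_k\|1_{J_k}(D)\cT(W_k)-\cT(q_k)\|_{L^1L^2}
&\les N^{-3\al/2}\big(\ell^{1/2}+\ell^{-7/2}N^{-\al/4+\ep}\big)
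\|W_k\|_{V^2}^3\\
&\les N^{-2\sigma-\al/32+\ep}\|W_k\|_{V^2}^3.
\end{align*}
Also $\|(\omega-\omega_k)(D)q_k\|_{L^1L^2}\les N^{\al-1}\|W_k\|_{V^2}$.
Proposition \ref{high} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{local}
There is $\mu_0=\mu_0(\al)>0$ such that, for every envelope $A$, the
conditions \eqref{data} with $\mu\le\mu_0$ imply $X(1)\les\mu$.
Moreover, if $u^1=0$, then
\begin{equation}\label{equi}
\sup_{0\le t\le1}\|u(t)\|_N\les\sum_{N'\sim N}\|u(0)\|_{N'}
+N^{-\delta/2}A(N).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $X=X(T)$ is small. A Galilean transform, a dilation of $x$
by $(\omega''(k)/2)^{1/2}$, and multiplication by
$(\gamma_k/2)^{1/2}$ turn the equation for $q_k$ into that of Corollary
\ref{stab}. They multiply the norms by a factor comparable to
$N^{-\sigma}$. By \eqref{data}, \eqref{B} and Proposition \ref{closed},
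the new data have norm $O(N^{\ep'}(\mu+X^2))$, and the new forcing has
norm $O(N^{-\delta}(\mu+X^2))$. Choose $c_2$ so that
$(C_1+1)\ep'\le\ep$. Then the corollary applies with
$\Lambda=N^{\ep'}$, and it gives
\[\|q_k\|_{\ell^2(I_N)V^2}\les N^\ep A(N)(\mu+X^2).\]
To return to $u$, we use the identity
\begin{equation}\label{back}
u_k=e^{-i\theta}P_kq_k-e^{-i\theta}[P_k,e^{i\theta}]\Pi'U-P_kB
\qquad\text{on }[0,T].
\end{equation}
By \eqref{com}, Lemma \ref{block}(c) and \eqref{B}, the last two terms
are $O(N^{-\delta}A(N)X^2)$ in $\ell^2(I_N)Y_k$. Bounded $k$ are
covered by Proposition \ref{low}. Outside $[0,T]$, $u^T$ consists of
free waves with data $u(0)$ and $u(T)$. Thus $X_1\les\mu+X^2$, and by
Proposition \ref{mod} also $X\les\mu+X^2$. Since $X(0)\les\mu$,
continuity in $T$ gives $X(1)\les\mu$.

For \eqref{equi}, use the second bound of Corollary \ref{stab} in
\eqref{back}.
\end{proof}

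\emph{Continuity for unit time.} Let $-\sigma-\ep'<s\le0$, and let
$\mathcal K$ be the set of real $\phi\in H^\infty$ such that
$\|\phi\|_N\le\frac12\mu_0N^{\sigma+\ep'}$ for all $N$. For
$\phi\in\mathcal K$, apply \eqref{equi} with the envelope
\[A(N)=\min(N^\sigma,\beta N^{-s}),\qquad
\beta=1+C\mu_0^{-1}\|\phi\|_{H^s}.\]
We obtain
\begin{equation}\label{tail}
N^s\sup_{0\le t\le1}\|S^\infty(\phi)(t)\|_N\les
\sum_{N'\sim N}N'^s\|\phi\|_{N'}+N^{-\delta/2}(1+\|\phi\|_{H^s}).
\end{equation}

Let $\phi^K=1_{[-K,K]}(D)\phi$ with $K>11$. The segment from $\phi^K$
to $\phi$ lies in $\mathcal K$. By the classical energy estimates the
solution is differentiable along it, and the derivative solves the
linearized equation with data $\psi=\phi-\phi^K$. We have $P_\lo\psi=0$
and
\[\|\psi\|_N\les K^{-(s+\sigma+\ep')}N^{\sigma+\ep'}\|\phi\|_{H^s}.\]
Take for $u^1(0)$ a suitable multiple of $\psi$ in Proposition
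\ref{local}, with $A(N)=N^\sigma$. Since $\sigma+\ep<1$, this gives
\begin{equation}\label{diff}
\sup_{0\le t\le1}\|S^\infty(\phi)(t)-S^\infty(\phi^K)(t)\|_{H^{-1}}
\les K^{-(s+\sigma+\ep')}\|\phi\|_{H^s}.
\end{equation}

Now let $\phi_n\in\mathcal K$ converge in $H^s$. For fixed $K$, the
data $\phi_n^K$ converge in $H^\infty$, so the corresponding solutions
converge. By \eqref{diff}, $S^\infty(\phi_n)$ is Cauchy in
$C([0,1];H^{-1})$. By \eqref{tail}, its high frequency tails are
uniformly small in $H^s$. Hence it converges in $C([0,1];H^s)$.

\emph{Large data and large times.} Let $N_0$ be a large dyadic number
and put $e_N(t)=\int u\,\varphi(D/N)u\,dx$. Fix a small
$\mu_1=\mu_1(\al)$. Suppose that a smooth real solution satisfies
\begin{equation}\label{start}
e_N(0)\le\mu_1^2(N/N_0)^{2\sigma+2\ep'}\qquad
\text{for all dyadic }N\ge N_0.
\end{equation}
We claim that the same bound, with $2\mu_1^2$, holds at all integer
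times $n\le N_0^{3\al+(1-\al)/8}$. In particular $u(n)\in\mathcal K$
for these $n$.

Assume this at the times $0,\dots,n-1$. At each of them \eqref{data}
holds with $A(N)=\max(1,N/N_0)^\sigma$ and $\mu\sim\mu_1$. So
Proposition \ref{local}, and hence Proposition \ref{energy} below,
applies on each of the following unit intervals. Since
$A(N)^3=(N/N_0)^{9\al/4}$ for $N\ge N_0$, we get
\[|e_N(n)-e_N(0)|\les\big(N^{-1/2}
+nN^{-3\al-(1-\al)/4}A(N)^3\big)A(N)^2
\les N_0^{-(1-\al)/8}A(N)^2.\]
For large $N_0$ this proves the claim.

Finally let $\|\phi\|_{H^s}\le R_0$, with $R_0\ge1$, and let $T>0$. The
rescaled solution \eqref{scal} with $\lambda\ge1$ has
$e_N(0)^{1/2}\les\lambda^{-1/2-\al}(\lambda N)^{\sigma+\ep'}R_0$. So
\eqref{start} holds if
\[\lambda^{1/2+\al-\sigma-\ep'}=C\mu_1^{-1}R_0N_0^{\sigma+\ep'}.\]
Since $\sigma(2+\al)/(1/2+\al-\sigma)=3\al$, this choice gives
$\lambda^{2+\al}\le C(R_0)N_0^{3\al+C\ep'}$. Take $N_0$ so large that
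$\lambda^{2+\al}T\le N_0^{3\al+(1-\al)/8}$. Then every rescaled
solution from this ball lies in $\mathcal K$ at all integer times up to
$\lambda^{2+\al}T$.

Iterating \eqref{tail} gives part (a). Iterating the continuity
statement shows that smooth data converging in $H^s$ have solutions
converging in $C([0,T];H^s)$. This gives part (b). Negative times
follow from the symmetry $u(t,x)\mapsto u(-t,-x)$. \qed

\section{Energy Estimates}

\begin{proposition}\label{energy}
For each large dyadic $N$ there is a functional $E_N$ on $H^\infty$
with the following property. Let $A$ be an envelope, and let $u$ be a
smooth real solution on $[0,1]$ with $\|u\|_{Y,K}\le K^\ep A(K)$ for
all $K$. Then, for $0\le t\le1$,
\begin{align*}
|E_N(u(t))-e_N(t)|&\les N^{-1/2}A(N)^2,\\
|E_N(u(t))-E_N(u(0))|&\les N^{-3\al-(1-\al)/4}A(N)^5.
\end{align*}
\end{proposition}

Let $\Lambda_n(m)$ denote the integral of $m\prod\hat u(\xi_i)$ over
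$\sum\xi_i=0$, normalized so that $\Lambda_n(1)=\int u^n$. Put
$f(\xi)=\xi\varphi(\xi/N)$, and on $\xi_1+\xi_2+\xi_3=0$ let
$\beta=\sum f(\xi_i)/\sum\omega(\xi_i)$. We regard $\beta$ as a
function of $p=\xi_1+\xi_2$ and $d=\xi_1-\xi_2$. It is even in each. On
$\xi_1+\dots+\xi_4=0$ we use the coordinates $p=\xi_1+\xi_2$,
$q=\xi_1+\xi_3$ and $r=\xi_1+\xi_4$. A direct computation gives
\begin{equation}\label{E3}
\frac d{dt}\Big(e_N+\frac13\Lambda_3(\beta)\Big)=\frac i4\Lambda_4(m),
\qquad m=p\,[\beta(p,q+r)-\beta(p,q-r)].
\end{equation}
The resonance function $\Omega=\sum_{i=1}^4\omega(\xi_i)$ satisfies
\begin{equation}\label{Om}
\Omega=\frac{pqr}2\int_{[-\frac12,\frac12]^3}
\omega'''(\tau_1p+\tau_2q+\tau_3r)\,d\tau,\qquad
|\Omega|\sim\frac{|pqr|}{(|p|+|q|+|r|)^{1-\al}}.
\end{equation}

If $\xi_3$ is the smallest frequency of a triple, then
\[\beta=\frac{\varphi(\xi_3/N)-\int_0^1f'(\xi_1+\tau\xi_3)\,d\tau}
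{|\xi_3|^a-\int_0^1\omega'(\xi_1+\tau\xi_3)\,d\tau}.\]
Let $S$ be the largest modulus in the triple. From this formula we read
off the following properties.
\begin{enumerate}
\item[(i)] $\beta=0$ unless $S\ge N$ and the smallest modulus is at
most $2N$.
\item[(ii)] $|\beta|\les S^{-a}$, and $\nabla\beta$ is $O(S^{-a}/N)$ in
$C^\al$ on unit cubes.
\item[(iii)] If $|p|\le|d|/4$, then $\partial_d\beta$ is $O(S^{-a-1})$
in $C^{1+\al}$ on unit cubes.
\item[(iv)] If $|d|\le|p|/4$, then $\partial^j\beta=O(S^{-a-j})$ for
each $j$.
\end{enumerate}

For $\bk\in\Z^4$ with $|\sum k_i|\le3$, let
$K=K_1\ge K_2\ge K_3\ge K_4$ be the shells of its entries in decreasing
order. Write $\wt K_i=N+K_i$. Call $\bk$ \emph{clustered} if the moduli
of its entries differ by at most $20$.

\begin{lemma}\label{symb}
There are constants $c_\bk$ with $|c_\bk|\les K^{-a}\wt K_3^{-a}$ such
that, on the cube $|\xi_i-k_i|<1$, the symbol $m-c_\bk\Omega$ has size
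$O(\wt K_3^{-\al}\wt K_4^{-1})$. If $\bk$ is clustered, the size is
$O(K^{-a-1})$. Both $c_\bk$ and this symbol vanish unless
\begin{equation}\label{supp}
K\ges N\qquad\text{and}\qquad\min(K_4,|k_1+k_2|)\les N.
\end{equation}
\end{lemma}

\begin{proof}
By (i), $m$ vanishes on the cube unless \eqref{supp} holds. We first
show that
\begin{equation}\label{mpt}
|m|\les K^{-2}\wt K_3^{-a}|pqr|.
\end{equation}
By symmetry assume $|r|\le|q|$, and put $K'=|p|+|q|+|r|\sim K$. Each of
the two triples occurring in $m$ has $S\ges K_3$. So if $|r|\ge K'/100$,
then \eqref{mpt} follows from (i) and (ii). Let $|r|<K'/100$.

If $|p|\le K'/10$, then (iii) gives $|m|\les|pr|K^{-a-1}$. If
$|q|\le K'/10$, then (iv) and the evenness in $d$ give
$|m|\les|pqr|K^{-a-2}$. Otherwise $|p|\sim|q|\sim K$, and (ii) gives
$|m|\les K^{-\al}|r|/\max(N,|r|)$. In this case, on the support of $m$,
we have $K_4\les N$ and hence $K_3\les N+|r|$. So \eqref{mpt} holds
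again.

If $\bk$ is not clustered, take $c_\bk=m(\xi^*)/\Omega(\xi^*)$ at a
point $\xi^*$ of the cube where $\Omega\ne0$. The bound for $c_\bk$
follows from \eqref{Om} and \eqref{mpt}. The symbol
$\Omega-\Omega(\xi^*)$ has size $O(K^a)$, so its contribution is
acceptable. By (ii), $m-m(\xi^*)$ has size
$O(\sum S^{-a}(1+|p|/N))$, summed over the two triples, where
$S\ges\wt K_3$ and $|p|\les S$. This is $O(\wt K_3^{-\al}/N)$ if
$K_4\les N$. If $K_4\gg N$, then $|p|\les N$ and it is
$O(\wt K_3^{-a})$.

If $\bk$ is clustered, take $c_\bk=0$. Two of $p,q,r$ are bounded. If
$p$ is one of them, use (iii). Otherwise use (iv), which shows that
$\beta(p,d)-\beta(p,0)$ has size $O(K^{-a-2})$ for bounded $d$.
\end{proof}

\begin{lemma}\label{count}
Write $y(K)=\|u\|_{Y,K}$.

(a) Summing over nonclustered $\bk$ in given shells, with $K\ges N$,
\[\sum\iint\prod|u_{k_i}|\les K^{-a+C\ep}(K_3K_4)^{1/2}\prod y(K_i).\]
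For clustered $\bk$ the constant is $K^{-\al/2}$.

(b) Let $M_1\ge\dots\ge M_5$ with $M_1\ges N$. Sum over $l_i\in I_{M_i}$
with $\sum l_i=O(1)$. If $M_5\gg N$, require also that
$|l_i+l_j|\les N$ for some $i\ne j$. Then
\[\sum\iint\prod|u_{l_i}|\les
M_1^{-a+C\ep}(M_3M_4N)^{1/2}\prod y(M_i).\]
\end{lemma}

\begin{proof}
In each part, order the indices by their moduli $x_1\ge x_2\ge\cdots$.
Then $x_2\sim x_1$.

(a) The clustered case follows from Lemma \ref{block}(b). Otherwise we
pair the first index with the third, and the second with the fourth. If
neither pair is parallel, Lemma \ref{dyad} gives the result. Now
$x_1-x_3\ge6$, since otherwise $\bk$ would be clustered. If the first
index has the same sign as another one, then $x_1+x_4\le x_2+x_3+3$, so
neither pair is parallel. If it does not, then $x_1-x_3\ges K$. In that
case the terms with $x_2-x_4\le2$ number $O(1)$ for each first index.
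They contribute $K^{-a/2+\ep-\al/4}\le K^{-\al+\ep}$, which is
acceptable since then $K_3\sim K_4\sim K$.

(b) Five numbers with moduli in $[3x_1/4,x_1]$ cannot have a bounded
sum when $x_1$ is large. So $x_1-x_5\ges M_1$. Fix a dyadic
$\nu\sim1+x_2-x_4$. Pair the first index with the fifth and the second
with the fourth, and put the third factor in $L^\infty$. Each integral
is then at most $M_1^{-a/2+2\ep}b_\nu\prod\|u_{l_i}\|_{Y_{l_i}}$, where
$b_\nu=M_1^{-\al/2}\nu^{-1/2}$ for $\nu\gg1$ and $b_\nu=M_1^{-\al/4}$
for $\nu\les1$.

The moduli $x_2,x_3,x_4$ lie in a common window of length $O(\nu)$. We
use Young's inequality in each window, and sum over the windows by
H\"older's inequality. This bounds the sum of
$\prod\|u_{l_i}\|_{Y_{l_i}}$ by $n_\nu\prod y(M_i)$, where
\[n_\nu\les\big(\min(\nu,M_3)\min(\nu,M_4)M_5\big)^{1/2}.\]
Under the restriction $|l_i+l_j|\les N$ we also have
\[n_\nu\les N\min(\nu,M_3)^{1/2}.\]
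To see this, fix $l_i+l_j$ and apply Cauchy--Schwarz to that pair.
Among the other three sequences put one in $\ell^1$: the third or the
fourth if available, and otherwise the better of the second and the
fifth.

It remains to check that $b_\nu n_\nu\les M_1^{-a/2}(M_3M_4N)^{1/2}$.
This is immediate if $\nu\sim M_1$. If $\nu\ll M_1$, then
$M_3\sim M_4\sim M_1$, and the right side is $M_1^{(1-\al)/2}N^{1/2}$.
For $\nu\gg1$ the left side is at most $CM_1^{-\al/2}(M_1N)^{1/2}$. For
$\nu\les1$ we have $n_\nu\les M_1^{1/4}N^{1/2}$, so the left side is at
most $CM_1^{(1-\al)/4}N^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Define
\[E_N=e_N+\frac13\Lambda_3(\beta)
+\frac14\sum_\bk c_\bk\int\prod_{i=1}^4P_{k_i}u\,dx.\]
Put $A=A(N)\le N^\sigma$. Then $y(K)\les K^\ep A(\wt K/N)^\sigma$. In
the bounds below $t_i$ is $\wt K_i/N$ or $\wt M_i/N$, where
$\wt M_i=N+M_i$. Thus $t_1\ge t_2\ge\dots\ge1$ and $t_1\sim t_2$. We
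omit factors $(Nt_1)^{C\ep}$, which also absorb the sums over the
smaller shells.

At a fixed time, Young's inequality bounds the cubic and the quartic
correction in given shells by
\[N^{1/2-a}A^3t_1^{\al/2-1}\qquad\text{and}\qquad
N^{1-2a}A^4t_1^{\al/2-1}t_3^{-1/2-\al/4}t_4^{1/2+3\al/4}.\]
The product of the powers of the $t_i$ is at most $t_1^{\al-1}$ in the
second expression. So both are summable, and the first assertion
follows.

By \eqref{E3}, the derivative of $E_N$ is the sum of the quartic terms
with symbols $\frac i4(m-c_\bk\Omega)$ and of quintic terms. By Lemmas
\ref{symb} and \ref{count}(a), the time integral of the quartic terms
in given shells is bounded by
\begin{equation}\label{four}
N^{-1-2\al}A^4\,t_1^{\al/2-1}t_3^{1/2-\al/4}t_4^{3\al/4-1/2}.
\end{equation}
This includes the clustered terms, because $1+\al/2\ge\al$.

A quintic term arises when one factor $P_{k_j}u$ is replaced by
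$P_{k_j}\partial_x(u_lu_{l'})$. Its coefficient is
$|c_\bk|\jb{k_j}$. Let $n_1\ge n_2\ge n_3$ be the moduli of the three
unchanged indices, each increased by $N$. Then $n_1\sim K$. If
$N+|k_j|\ge n_2$, then $\wt K_3\sim n_2$ and the coefficient is
$O(n_1^{-\al}n_2^{-a})$. Otherwise $n_2\sim K$, and it is
$O(K^{-a}n_3^{-\al})$. In both cases it is
\[O(n_1^{-\al}n_2^{-1}n_3^{-\al})
=O(\wt M_3^{-\al}\wt M_4^{-1}\wt M_5^{-\al}),\]
where the $M_i$ are the ordered shells of the five inputs. By
\eqref{supp}, either one of the five indices or the sum of two of them
is $O(N)$. So Lemma \ref{count}(b) applies, and it bounds these terms
by
\begin{equation}\label{five}
N^{-1/2-3\al}A^5\,t_1^{\al/2-1}t_3^{1/2-\al/4}t_4^{3\al/4-1/2}
t_5^{-\al/4}.
\end{equation}

In \eqref{four} and \eqref{five}, the product of the powers of the
$t_i$ is at most $t_1^{-(1-\al)/2}$. The power of $N$ is at most
$N^{-3\al-(1-\al)/2}$. Restoring the factors $(Nt_1)^{C\ep}$ and
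summing over $t_1$ proves the second assertion.
\end{proof}

\end{document}
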